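# All bounded-mass solutions of the critical exponential biharmonic Choquard problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Deng constructed multi-bubble solutions of the exponential biharmonic Choquard problem in a four-dimensional domain, starting from a stable critical point of a reduced energy $\mathcal F_m$. We describe all solutions of bounded mass, with no convexity, stability or nondegeneracy assumption. The mass is quantized, and bubbles neither collide nor approach the boundary. The solutions on the $m$-th mass level correspond one-to-one to the critical points of a $C^2$-small perturbation of $\mathcal F_m$, which also determines their Morse index and nullity. This gives uniqueness among all solutions concentrating at a nondegenerate critical point, exact solution counts, and existence on every level when the domain has nontrivial homology. In strictly star-shaped domains the mass bound is automatic. In a ball with constant coefficient there are exactly two solutions for small parameter.

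## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^4$ be a bounded connected $C^6$ domain, let $0<\alpha<4$, and let $K\in C^3(\overline\Omega)$ be positive. We study
$$
\Delta^2u=\varepsilon^{8-\alpha}K(x)e^{u(x)}\int_\Omega\frac{K(y)e^{u(y)}}{|x-y|^\alpha}\,dy\ \text{ in }\Omega,\qquad u=\Delta u=0\ \text{ on }\partial\Omega. \tag{1.1}
$$
Write $d(x)=\operatorname{dist}(x,\partial\Omega)$, $\langle z\rangle=(1+|z|^2)^{1/2}$, and
$$
b=4-\tfrac\alpha2,\quad M=16\pi^2b,\quad \tau=\min\{1,\alpha\},\quad L=|\log\varepsilon|,\quad C_\alpha^{8-\alpha}=\tfrac{12(8-\alpha)(6-\alpha)(4-\alpha)}{\pi^2}.
$$
Put $If=|\cdot|^{-\alpha}*f$ and
$$
f_u=\varepsilon^bKe^u1_{\overline\Omega},\qquad \gamma_u(x,y)=\frac{f_u(x)f_u(y)}{|x-y|^\alpha},\qquad N(u)=f_u\,If_u .
$$
Let $G(x,y)=-\frac1{8\pi^2}\log|x-y|+H(x,y)$ be the Navier Green function, and let $G[g]=\int_\Omega G(\cdot,y)g(y)\,dy$.

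Solutions of (1.1) are the critical points of $J(u)=\frac12\int|\Delta u|^2-\frac12\int N(u)$ on $\mathcal H=H^2\cap H^1_0(\Omega)$. By Adams' inequality and elliptic regularity, they are exactly the $u\in C(\overline\Omega)$ with $u=G[N(u)]$. They are positive and lie in $W^{4,q}(\Omega)$ for all $q<\infty$. We write $\operatorname{ind}u$ and $\operatorname{null}u$ for the index and nullity of $J''(u)$.

The *mass* of $u$ is $\mathfrak m(u)=\int N(u)$. Every solution belongs to exactly one of the sets
$$
\mathcal S_{m,\varepsilon}=\{u\text{ solves (1.1)}:\ (m-\tfrac12)M\le\mathfrak m(u)<(m+\tfrac12)M\},\qquad m=0,1,2,\dots
$$
On $\mathcal C_m=\{\xi\in\Omega^m:\xi_i\ne\xi_j\text{ for }i\ne j\}$ define
$$
\mathcal F_m(\xi)=\sum_i\Big[\log K(\xi_i)+\frac M2H(\xi_i,\xi_i)\Big]+M\sum_{i<j}G(\xi_i,\xi_j).
$$
Set $W_{\delta,y}(x)=-b\log(\delta^2+|x-y|^2)+MH(x,y)$ and $W_\xi=\sum_iW_{\varepsilon\lambda_i(\xi),\xi_i}$, where
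$$
b\log\big(C_\alpha\lambda_i(\xi)\big)=\log K(\xi_i)+MH(\xi_i,\xi_i)+M\sum_{j\neq i}G(\xi_i,\xi_j). \tag{1.2}
$$
Solutions $u_n$ with $\varepsilon_n\to0$ *concentrate at* $\xi^*\in\mathcal C_m$ if $N(u_n)$ converges, as a measure on $\overline\Omega$, to the sum of point masses $M$ at $\xi_1^*,\dots,\xi_m^*$.

### 1.2 Previous results

To our knowledge, the best results on (1.1) are those of Chen and Deng [CD1], for $K\in C^4$.

- Each isolated critical point $\xi^*$ of $\mathcal F_m$ with nonzero local degree yields solutions $u_\varepsilon$ concentrating at $\xi^*$.
- If $\xi^*$ is nondegenerate, then $u_\varepsilon$ is nondegenerate, of index $m+\operatorname{ind}(-D^2\mathcal F_m(\xi^*))$.
- In that case $u_\varepsilon$ is unique among solutions *already known* to be a sum of $m$ bubbles and a remainder small in $L^\infty\cap\mathcal H$. Their centres must lie within a small multiple of $\varepsilon$ of those of $u_\varepsilon$, and their scales must be correct up to a relative error bounded by a power of $\varepsilon$.

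These results do not say whether other solutions exist, and the critical point of $\mathcal F_m$ is a hypothesis. The later paper [CCD] proves results of the same type for a different, Neumann, problem. Gluck has obtained quantization results for related nonlocal exponential equations; see the account in [CD2].

More is known for local equations. For $\Delta^2u=\lambda Ke^u$, see [BDOP] for constructions, [CMM] for existence in domains with nontrivial cohomology, and [RW] for blow-up analysis under Dirichlet conditions. For the planar Gel'fand problem, see [NS], [DKM], [GGOS] and [BJLY].

### 1.3 New results

**Theorem 1 (compactness).** *Let $u_n$ solve (1.1) with $\varepsilon_n\to0$ and $\sup_n\mathfrak m(u_n)<\infty$. Along a subsequence, one of the following holds.*

1. *$\|u_n\|_\infty+\mathfrak m(u_n)=O(\varepsilon_n^{8-\alpha})$.*
2. *For some $m\ge1$, $u_n$ concentrates at a critical point $\xi^*\in\mathcal C_m$ of $\mathcal F_m$, and $\|u_n-W_{\xi^n}\|_\infty\to0$ for some $\xi^n\to\xi^*$.*

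**Theorem 2 (description of all solutions).** *Let $m\ge1$. The critical set of $\mathcal F_m$ is compact. Let $\mathcal D\Subset\mathcal C_m$ be a permutation-invariant open set containing it. For small $\varepsilon$ there are smooth permutation-invariant maps $\xi\mapsto u_\xi\in\mathcal H$ and $\xi\mapsto\mathcal F_{m,\varepsilon}(\xi)\in\mathbb R$ on $\mathcal D$ with the following properties.*

*(a) $\|u_\xi-W_\xi\|_\infty+|\mathfrak m(u_\xi)-mM|\le C\varepsilon^\tau L^2$ and $\|\mathcal F_{m,\varepsilon}-\mathcal F_m\|_{C^2(\mathcal D)}\le\varepsilon^{\tau/4}$.*

*(b) The map $\xi\mapsto u_\xi$ is a bijection from the critical points of $\mathcal F_{m,\varepsilon}$, modulo permutations, onto the whole of $\mathcal S_{m,\varepsilon}$.*

*(c) At every critical point, degenerate or not,*
$$
\operatorname{ind}u_\xi=m+\operatorname{ind}\big(-D^2\mathcal F_{m,\varepsilon}(\xi)\big),\qquad \operatorname{null}u_\xi=\dim\ker D^2\mathcal F_{m,\varepsilon}(\xi).
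$$

*Moreover, for small $\varepsilon$ the set $\mathcal S_{0,\varepsilon}$ consists of one nondegenerate solution of index $0$.*

The existence assertion of [CD1] follows from (a), (b) and Brouwer degree. Its uniqueness and index assertions are strengthened as follows.

**Corollary 3.** *(a) If $\xi^*$ is a nondegenerate critical point of $\mathcal F_m$, then any two sequences of solutions with the same $\varepsilon_n$ that concentrate at $\xi^*$ coincide for large $n$.*

*(b) Let $u_n$ concentrate at any $\xi^*\in\mathcal C_m$, and put $k=m+\operatorname{ind}(-D^2\mathcal F_m(\xi^*))$. For large $n$,*
$$
k\le\operatorname{ind}u_n\le\operatorname{ind}u_n+\operatorname{null}u_n\le k+\dim\ker D^2\mathcal F_m(\xi^*).
$$

*(c) If $\mathcal F_m$ is a Morse function, then $\#\mathcal S_{m,\varepsilon}=\#\{\nabla\mathcal F_m=0\}/m!$ for small $\varepsilon$. This hypothesis holds for an open dense set of positive $K\in C^3(\overline\Omega)$.*

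**Theorem 4 (existence without a hypothesis on $\mathcal F_m$).** *For small $\varepsilon$, the set $\mathcal S_{1,\varepsilon}$ is nonempty. Suppose that, for some field $\mathbb F$, the largest $p$ with $H_p(\Omega;\mathbb F)\ne0$ is positive. Then for every $m\ge1$ and all $\varepsilon<\varepsilon_m$ there is $u\in\mathcal S_{m,\varepsilon}$ with*
$$\operatorname{ind}u\le m(p+1)\le\operatorname{ind}u+\operatorname{null}u .$$
*If in addition $\mathbb F=\mathbb Q$, $\beta=\dim H_p(\Omega;\mathbb Q)$, and $\mathcal F_m$ is Morse, then $\mathcal S_{m,\varepsilon}$ contains at least $\binom{m+\beta-1}{m}$ solutions of index $m(p+1)$.*

**Theorem 5 (no mass hypothesis in star-shaped domains).** *Suppose $x\cdot\nu>0$ on $\partial\Omega$, where $\nu$ is the outer normal. Then the masses of all solutions with $0<\varepsilon\le1$ are uniformly bounded. Hence, for small $\varepsilon$, Theorem 2 describes every solution of (1.1).*

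*If $\Omega$ is the unit ball and $x\cdot\nabla K\le0$, then for small $\varepsilon$ problem (1.1) has exactly two solutions. They are nondegenerate, of indices $0$ and $1$.*

In general domains the threshold for $\varepsilon$ depends on $m$, and we do not describe families whose mass tends to infinity.

**Methods.** No result of [CD1] is used. We borrow the following ideas:

- the selection of bubbles from Druet–Robert [DR];
- a linear theory with logarithmic loss from del Pino–Kowalczyk–Musso [DKM];
- the blow-up of eigenfunctions from [GGOS];
- the tangent–normal splitting of the Hessian, as in [CD1].

Theorem 4 is modelled on [CMM]. Coordinates moving with the bubbles also appear in [CCD]. We use them only to bound three derivatives of the reduced energy by a power of $L$; interpolation then turns a $C^0$ expansion into a $C^2$ expansion.

## 2. Tools

### 2.1 The Green function and the reduced energy

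**Lemma 2.1.** *(a) $G(x,y)\asymp\log\big(1+d(x)d(y)|x-y|^{-2}\big)$.*

*(b) $G$ increases with the domain, $G_{t\Omega}(tx,ty)=G_\Omega(x,y)$, and $H\le C$.*

*(c) $|\nabla_xG(x,y)|\le C/|x-y|$ and $|\nabla_xH(x,y)|\le C/\max\{|x-y|,d(x)\}$.*

*(d) Suppose $r_n\to0$ and $(\Omega-y_n)/r_n$ converges to a half-space $\Pi$. Let $w^*$ be the reflection of $w$ in $\partial\Pi$. Then, locally uniformly in $\Pi\times\Pi$,*
$$r_n\nabla_xH(y_n+r_nz,y_n+r_nw)\to\frac1{8\pi^2}\frac{z-w^*}{|z-w^*|^2}.$$

*Proof.* Part (a) is due to Grunau and Sweers [GS].

We have $G(x,y)=\int G_1(x,z)G_1(z,y)\,dz$, where $G_1>0$ is the Dirichlet Green function of $-\Delta$. This gives (b); for $H\le C$, compare $\Omega$ with a large ball.

The classical bounds [GW]
$$G_1(x,z)\le C\min\{|x-z|^{-2},d(x)|x-z|^{-3}\},\qquad|\nabla_xG_1(x,z)|\le C|x-z|^{-3}$$
give $|\nabla_xG|+|\nabla_xH|\le C/|x-y|$. Since $\nabla_xH(\cdot,y)$ is biharmonic, its value at $x$ is bounded by $C$ times the mean of its modulus over $B(x,d(x))$. This proves (c).

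In (d), the rescaled Dirichlet Green functions converge pointwise to that of $\Pi$, call it $G_{1,\Pi}$. By the bounds above and dominated convergence, the rescaled $G$ converges off the diagonal to $\int_\Pi G_{1,\Pi}(z,\cdot)G_{1,\Pi}(\cdot,w)$. This limit equals $\frac1{8\pi^2}\log\frac{|z-w^*|}{|z-w|}$, since both have the same Laplacian in $z$ and vanish on $\partial\Pi$ and at infinity. By (c), symmetry and biharmonicity, the rescaled regular parts converge in $C^1_{\rm loc}$. ∎

By (c) and interior estimates, $H$ and all its $x$-derivatives are bounded, uniformly in $y$, when $x$ stays in a compact subset of $\Omega$.

For $\xi\in\mathcal C_m$ put $\ell_i=\min\{d(\xi_i),\min_{j\ne i}|\xi_i-\xi_j|\}$ and $\ell=\min_i\ell_i$.

**Lemma 2.2.** *Suppose $\ell(\xi^n)\to0$. Along a subsequence there is an index $i$ such that $\ell_i/\ell$ is bounded and $\ell\,|\nabla_{\xi_i}\mathcal F_m(\xi^n)|$ is bounded away from zero. In particular, $\ell|\nabla\mathcal F_m|\ge c>0$ outside a compact subset of $\mathcal C_m$.*

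*Proof.* Assume $\ell_1=\ell$ and rescale by $x=\xi^n_1+\ell z$. Along a subsequence the domains converge to $\Pi$, which is $\mathbb R^4$ or a half-space. The points with indices in some set $S\ni1$ converge to distinct points $z_i\in\Pi$, and the others tend to infinity. For $i\in S$ the ratio $\ell_i/\ell$ is bounded, and Lemma 2.1 gives $\ell\nabla_{\xi_i}\mathcal F_m\to2bT_i$, where
$$
T_i=-\sum_{j\in S\setminus\{i\}}\frac{z_i-z_j}{|z_i-z_j|^2}+\sum_{j\in S}\frac{z_i-z_j^*}{|z_i-z_j^*|^2}.
$$
The second sum is absent if $\Pi=\mathbb R^4$. In that case $|S|\ge2$ and $\sum_iz_i\cdot T_i=-\binom{|S|}2\neq0$. If $\Pi$ is a half-space, the inner normal component of $\sum_iT_i$ is positive. So some $T_i$ is nonzero. ∎

### 2.2 The bubble

Let
$$
f_0=C_\alpha^b\langle z\rangle^{-2b},\qquad \rho_0=96b\,\langle z\rangle^{-8},\qquad \gamma_0(z,w)=\frac{f_0(z)f_0(w)}{|z-w|^{\alpha}}.
$$
Then $\Delta^2\log f_0=f_0If_0=\rho_0$ and $\int\rho_0=M$ (see [CD2, §2]). We use the following classification.

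**Theorem (Huang–Niu [HN, Theorem 1.3]).** *Suppose that $U\in C^4(\mathbb R^4)$ solves $\Delta^2U=e^UI(e^U)$, that $U=o(|z|^2)$, and that $e^U$ and $e^UI(e^U)$ are integrable. Then $e^U=\delta^{-b}f_0((\cdot-z_0)/\delta)$ for some $\delta>0$ and $z_0\in\mathbb R^4$.*

Define
$$
\mathcal Vg(z)=-\frac1{8\pi^2}\int_{\mathbb R^4}\log\frac{|z-w|}{\langle z\rangle}\,g(w)\,dw,\qquad Z=\frac{1-|z|^2}{1+|z|^2},\qquad \zeta=\frac4b\rho_0Z .
$$
The standard identity $\frac1{8\pi^2}\int\log|z-w|\,\mu^4\rho_0(\mu w)\,dw=b\log(\mu^{-2}+|z|^2)$ and differentiation in $\mu$ give
$$
\mathcal V\rho_0=0,\qquad \textstyle\int\zeta=0,\qquad \mathcal V\zeta=1+Z. \tag{2.1}
$$

**Lemma 2.3.** *(a) The set $\{\mathcal Vg:|g|\le\langle w\rangle^{-6}\}$ is precompact in $C_0(\mathbb R^4)$. Under this bound, $g_n\to g$ a.e. implies $\mathcal Vg_n\to\mathcal Vg$ uniformly.*

*(b) Fix $r_0>0$. Let $d(y)\ge2r_0$, let $g$ be supported in $B(y,r_0)$, and suppose that $\tilde g(z)=\delta^4g(y+\delta z)$ satisfies $|\tilde g|\le A\langle z\rangle^{-6}$. Then, uniformly on $\overline\Omega$,*
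$$
G[g](x)=\frac{\int g}{M}\,W_{\delta,y}(x)+\mathcal V\tilde g\Big(\frac{x-y}\delta\Big)+O(A\delta).
$$

*Proof.* (a) The gradients $\nabla\mathcal Vg$ are uniformly bounded. As $|z|\to\infty$, the region $|z-w|<|z|/2$ contributes $O(|z|^{-2})$. Elsewhere the logarithm is bounded by $C\log(2+|w|)$ and tends to zero pointwise. So $\mathcal Vg\to0$ at infinity, uniformly in $g$. Now use Arzelà–Ascoli and dominated convergence.

(b) The error equals $\int(H(x,y')-H(x,y))g(y')\,dy'$, which is $O(A\delta)$ by Lemma 2.1(c). ∎

Put $N_0'\phi(z)=\int\gamma_0(z,w)(\phi(z)+\phi(w))\,dw$. Use stereographic projection $z\mapsto\hat z\in\mathbb S^4$. Then $dV=16\langle z\rangle^{-8}dz$ and $|\hat z-\hat w|=2|z-w|/(\langle z\rangle\langle w\rangle)$, so
$$N_0'\phi\,dz=6b(\phi+T\phi)\,dV.$$
Here $T$ has kernel proportional to $|\hat z-\hat w|^{-\alpha}$, and $T1=1$. By the Funk–Hecke formula (see [CD2, §2]), $T$ acts on spherical harmonics of degree $l$ as multiplication by
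$$t_l=\prod_{j=0}^{l-1}\frac{j+\alpha/2}{j+b}.$$
Thus $6b(1+t_l)\le24$ for $l\ge1$, with equality for $l=1$. In particular $N_0'Z=\zeta$. The Paneitz operator $P$ of $\mathbb S^4$ has eigenvalues $l(l+1)(l+2)(l+3)$ and Green function $-\frac1{8\pi^2}\log|\hat z-\hat w|$.

**Lemma 2.4.** *Let $0\le\kappa\le1$. Let $\tilde\psi_k=z_k\tilde\psi$ for $1\le k\le4$, where $\tilde\psi\ge0$ is radial, continuous, compactly supported and nonzero. Suppose a bounded function $\phi$ satisfies*
$$
\phi=a+\mathcal Vg,\qquad g=\kappa N_0'\phi+\sum_kc_k\tilde\psi_k,\qquad \int g=\int\tilde\psi_k\phi=0 .
$$
*Then $c=0$. Moreover $\phi\equiv a$ if $\kappa=0$; $\phi\equiv0=a$ if $0<\kappa<1$; and $\phi=-aZ$ if $\kappa=1$.*

*Proof.* The measure $g\,dz$ has a bounded density with respect to $dV$ and has integral zero. Hence $P\phi\,dV=g\,dz$ on $\mathbb S^4$. Integration gives $\kappa\int\phi\,dV=0$. Let $\phi_l$ be the component of degree $l$. Testing with $\phi-\phi_0$ gives
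$$
\sum_{l\ge1}\big[l(l+1)(l+2)(l+3)-6b\kappa(1+t_l)\big]\|\phi_l\|_2^2=0 .
$$
The bracket is positive, except that it vanishes for $l=1$, $\kappa=1$. In that case the conditions $\int\tilde\psi_k\phi=0$ leave only a multiple of $Z$. Finally $\phi(\infty)=a$, and substitution in the equation gives $c=0$. ∎

### 2.3 A Pohozaev identity

Let $u$ solve (1.1), and write $f=f_u$, $\gamma=\gamma_u$, $\rho=N(u)$. For $X\in C_c^\infty(\Omega;\mathbb R^4)$ put
$$[X](x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.$$
Change both variables in $\iint\gamma$ by the flow of $X$ and differentiate at time zero. This gives
$$\int\rho\,(X\cdot\nabla\log f+\operatorname{div}X)=\frac\alpha2\iint[X]\gamma.$$
Insert $u=G[\rho]$ and symmetrize the logarithmic kernel, as is customary in vortex dynamics. We obtain
$$
\int\rho\,(X\cdot\nabla\log K+\operatorname{div}X)+\iint\Big(X(x)\cdot\nabla_xH(x,y)-\frac{[X]}{16\pi^2}\Big)\rho(x)\rho(y)=\frac\alpha2\iint[X]\gamma. \tag{2.2}
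$$

## 3. Proof of Theorem 1

We drop the index $n$ and pass to subsequences freely. For any ball $B$ of radius $r$ we have $(\int_Bf)^2\le(2r)^\alpha\mathfrak m(u)$. Summing over dyadic annuli gives
$$
\int_{|y-x|>r}\frac{f(y)}{|x-y|^\alpha}\,dy\le Cr^{-\alpha/2}\qquad\text{for all }x,\ r. \tag{3.1}
$$
This bound is invariant under $f\mapsto\delta^bf(y+\delta\,\cdot)$.

If $f$ stays bounded, so do $\rho$ and $u$. Then $f=O(\varepsilon^b)$, and alternative 1 holds. Assume from now on that $\max f\to\infty$.

**Step 1: one bubble.** *Suppose $f(y)=(C_\alpha/\delta)^b\to\infty$ and $\sup_{B(y,R\delta)}f\le(1+o(1))f(y)$ for each $R$. Then $d(y)/\delta\to\infty$. Moreover $\tilde f=\delta^bf(y+\delta\,\cdot)$ satisfies $\tilde f\to f_0$ and $I\tilde f\to If_0$ locally uniformly.*

By (3.1), $\tilde fI\tilde f$ is locally bounded. Its integral is also bounded. So Lemma 2.1(c) gives $\delta|\nabla u|\le C_R$ on $B(y,R\delta)\cap\Omega$. If $d(y)/\delta$ were bounded, then $u(y)$ would be bounded, contradicting $f(y)\to\infty$.

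Hence $\log\tilde f\to U$ locally uniformly in $\mathbb R^4$, with $e^U\le e^{U(0)}=C_\alpha^b$. By (3.1), $I\tilde f\to I(e^U)$ locally uniformly, and $\rho_\infty=e^UI(e^U)$ lies in $L^1\cap L^\infty$. Since $\delta|\nabla_xH|\le C\delta/d(y)\to0$ on $B(y,R\delta)\times\Omega$,
$$
\nabla U(z)=-\frac1{8\pi^2}\int\frac{z-w}{|z-w|^2}\rho_\infty(w)\,dw .
$$
Thus $\nabla U$ is bounded, $\rho_\infty$ is Lipschitz, $U\in C^4$, and $\Delta^2U=\rho_\infty$.

Identity (2.2) holds for $U$, without the terms involving $K$ and $H$. Take $X=z\chi(z/R)$ with a cutoff $\chi$, and let $R\to\infty$. These fields are uniformly Lipschitz. By dominated convergence, $\mu=\int\rho_\infty$ satisfies $4\mu-\mu^2/(16\pi^2)=\alpha\mu/2$. So $\mu=M$.

Now use
$$U(z)-U(0)=\frac1{8\pi^2}\int\log\frac{|w|}{|z-w|}\,\rho_\infty(w)\,dw.$$
As $|z|\to\infty$, the region $|z-w|<|z|/2$ contributes $o(\log|z|)$. Elsewhere the logarithm is at most $\log3$, and on a fixed ball it is at most $C-\log|z|$. Therefore $U\le-(2b-o(1))\log|z|$. As $2b>4$, the function $e^U$ is integrable. The Huang–Niu theorem gives $e^U=f_0$.

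**Step 2: all bubbles.** Let $x_1$ be a maximum point of $f$. Given $x_1,\dots,x_k$, define $\delta_j$ by $f(x_j)=(C_\alpha/\delta_j)^b$, and put $s(x)=\min_j|x-x_j|$. If $\max s^bf\to\infty$, let $x_{k+1}$ be a maximum point of $s^bf$.

Then $s(x_{k+1})/\delta_{k+1}\to\infty$, so Step 1 applies at $x_{k+1}$. Also $|x_{k+1}-x_j|/\delta_j\to\infty$ for $j\le k$, because $s^bf\le C_R$ on $B(x_j,R\delta_j)$. Each new bubble therefore adds mass $M$, and the process stops.

We obtain a configuration $\mathbf x=(x_1,\dots,x_m)$ such that, using (3.1) again,
$$
\ell_i(\mathbf x)/\delta_i\to\infty,\qquad f\le Cs^{-b},\qquad If\le Cs^{-\alpha/2},\qquad\rho\le Cs^{-4}. \tag{3.2}
$$

**Step 3: decay.** *On $B(x_i,\ell_i/2)$, with $z=(x-x_i)/\delta_i$,*
$$
f(x)\le C\delta_i^{-b}\langle z\rangle^{-b-2},\qquad \rho(x)\le C\delta_i^{-4}\langle z\rangle^{-6}. \tag{3.3}
$$

Since $b>2$, we can fix $R$ with $\int_{B(0,R)}\rho_0>8\pi^2(b+2)$. By Step 1 it suffices to consider $r=|x-x_i|\ge2R\delta_i$. Lemma 2.1(c) gives $|H(x,y)-H(x_i,y)|\le C$, so
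$$
u(x)-u(x_i)\le C+\frac1{8\pi^2}\int\log\frac{|x_i-y|}{|x-y|}\,\rho(y)\,dy .
$$
On $B(x,r/2)$ we have $\rho\le Cr^{-4}$, so this ball contributes at most $C$. Elsewhere the logarithm is at most $\log3$. On $B(x_i,R\delta_i)$ it is at most $\log(2R\delta_i/r)\le0$. Hence $u(x)-u(x_i)\le C-(b+2)\log(r/\delta_i)$, which is the bound for $f$. The bound for $\rho$ follows from (3.2).

By Step 1 and (3.3), for any radii $r\le\ell_i/2$ with $r/\delta_i\to\infty$,
$$
\int_{B(x_i,r)}\rho\to M,\qquad\iint_{B(x_i,r)^2}\gamma\to M. \tag{3.4}
$$

**Step 4: balance of forces.** *If $\ell_i/\ell$ is bounded, then $\ell\,\nabla_{\xi_i}\mathcal F_m(\mathbf x)\to0$.*

Rescale by $x=x_i+\ell z$, and put $\hat f=\ell^bf$ and $\hat\rho=\ell^4\rho$. The domains converge to $\Pi$, which is $\mathbb R^4$, a half-space, or a rescaled copy of $\Omega$. Let $z_j$, $j\in S$, be the limits of the points that stay bounded. For $j\in S$ the ratio $\ell_j/\ell$ is bounded, so $\delta_j/\ell\to0$.

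By (3.2), $\hat f$ and $I\hat f$ are locally bounded away from the $z_j$. By Lemma 2.1(c), $\nabla\log\hat f$ is then locally bounded on the connected set $\Pi\setminus\{z_j\}$. By (3.3), $\hat f\to0$ on a punctured neighbourhood of $z_i$, and hence on all of $\Pi\setminus\{z_j\}$. Together with (3.4), this shows that $\hat\rho$ converges locally in $\mathbb R^4$ to the sum of point masses $M$ at the $z_j$.

Apply (2.2) with $X=\ell\chi((x-x_i)/\ell)e$. Here $e\in\mathbb R^4$, $\chi=1$ on $B(0,\frac14)$, and $\chi$ is supported in $B(0,\frac12)$. The kernel $[X]$ is uniformly bounded. It vanishes when both variables lie in $B(x_i,\ell/4)$, and when neither lies in $B(x_i,\ell/2)$. By (3.4), both $\iint[X]\gamma$ and $\int\rho\operatorname{div}X$ tend to zero.

The kernel multiplying $\rho(x)\rho(y)$ in (2.2) is bounded. It is $O(1/R)$ if one variable lies outside $B(x_i,R\ell)$. After rescaling it is equicontinuous near the points $(z_j,z_k)$. Hence
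$$
M\ell\,e\cdot\Big[\nabla\log K(x_i)+M\nabla_xH(x_i,x_i)+M\sum_{j\in S\setminus\{i\}}\nabla_xG(x_i,x_j)\Big]\to0 .
$$
For $j\notin S$ we have $\ell\nabla_xG(x_i,x_j)\to0$. This proves the claim.

By Lemma 2.2, $\ell$ stays bounded away from zero. So $\mathbf x\to\xi^*\in\mathcal C_m$. The claim now applies to every $i$ and gives $\nabla\mathcal F_m(\xi^*)=0$.

**Step 5: masses and scales.** Fix $r_0\le\frac14\inf\ell$, and put $B_i=B(x_i,r_0)$ and $\mu_i=\int_{B_i}\rho$. Then $\mu_i\to M$. Outside $\bigcup B_i$ the function $u$ is bounded by (3.2), so $\rho=O(\varepsilon^b)$ there. Thus $u$ concentrates at $\xi^*$.

Lemma 2.3, (3.3) and $\mathcal V\rho_0=0$ give
$$
u=\sum_i\frac{\mu_i}MW_{\delta_i,x_i}+o(1)\qquad\text{uniformly on }\overline\Omega. \tag{3.5}
$$
By the definition of $\delta_i$,
$$
u(x_i)=b\log\frac{C_\alpha}{\varepsilon\delta_i}-\log K(x_i). \tag{3.6}
$$
Comparing (3.5) and (3.6) yields $|\log\delta_i|=(1+o(1))L$.

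Apply (2.2) with $X=(x-x_i)\chi$, where $\chi=1$ on $B_i$ and $\chi$ is supported in $B(x_i,2r_0)$. We have $[X]=1$ on $B_i\times B_i$, and $|[X]|\le C|x-x_i|$ on $B_i\times B_j$ for $j\ne i$. By (3.3),
$$\int_{B_i}|x-x_i|\rho=O(\delta_i),\qquad \iint_{B_i\times B_j}\gamma=O\big((\delta_i\delta_j)^{\alpha/2}\big)\quad(j\ne i).$$
Hence $b\mu_i-\mu_i^2/(16\pi^2)=O(\varepsilon^{\tau/2})$, that is,
$$
\mu_i=M+O(\varepsilon^{\tau/2}). \tag{3.7}
$$
Since $\|W_{\delta_i,x_i}\|_\infty=O(L)$, we may replace $\mu_i/M$ by $1$ in (3.5). Comparing again with (3.6) gives $\delta_i=(1+o(1))\varepsilon\lambda_i(\mathbf x)$. Therefore $\|u-W_{\mathbf x}\|_\infty\to0$. ∎

## 4. Linear theory

In Sections 4 and 5, $\xi$ ranges over a fixed permutation-invariant compact set $\mathcal K\subset\mathcal C_m$, and all estimates are uniform in $\xi$. Put
$$r_0=\tfrac14\min_{\mathcal K}\ell,\qquad B_i=B(\xi_i,r_0),\qquad \delta_i=\varepsilon\lambda_i(\xi),\qquad z_i=(x-\xi_i)/\delta_i.$$
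Write $W=W_\xi$ and $W_i=W_{\delta_i,\xi_i}$. Let $f_i=\delta_i^{-b}f_0(z_i)$, $\rho_i=\delta_i^{-4}\rho_0(z_i)$ and $\gamma_i(x,y)=f_i(x)f_i(y)|x-y|^{-\alpha}$. Functions on $\Omega$ are extended by zero. Define
$$
\Theta=\sum_i\delta_i^{-4}\langle z_i\rangle^{-6},\qquad\|g\|_*=\sup_\Omega|g|/\Theta .
$$
Given $g$, let $q_i=\int_{B_i}g$ and $\tilde g_i(z)=\delta_i^4(g1_{B_i})(\xi_i+\delta_iz)$. Outside $\bigcup B_i$ we have $\Theta\asymp\varepsilon^2$. So Lemma 2.3 gives
$$
G[g]=\sum_i\Big[\frac{q_i}MW_i+\mathcal V\tilde g_i(z_i)\Big]+O(\varepsilon\|g\|_*),\qquad\|G[g]\|_\infty\le CL\|g\|_*. \tag{4.1}
$$

**Lemma 4.1.** *If $\|v-W\|_\infty\le\theta\le1$, then*
$$
\int_{\mathbb R^4}|\gamma_v(x,y)-\gamma_i(x,y)|\,dy\le C(\varepsilon^\tau+\theta)\Theta(x)\quad(x\in B_i),\qquad\Big\|N(v)-\sum_i\rho_i1_{B_i}\Big\|_*\le C(\varepsilon^\tau+\theta).
$$

*Proof.* Since $\gamma_v=(1+O(\theta))\gamma_W$, we may take $v=W$. By (1.2),
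$$
\log f_W=\log f_i+O(\varepsilon\langle z_i\rangle)\quad\text{on }B_i. \tag{4.2}
$$
Also $f_W\le C\sum_jf_j$ everywhere. Hence, on $\mathbb R^4$,
$$|f_W-f_i|\le C\varepsilon\langle z_i\rangle f_i+C\sum_{j\ne i}f_j.$$
The function $If_0$ is a multiple of $\langle z\rangle^{-\alpha}$. Splitting the integral at $|w|=2\langle z\rangle$ gives $I(\langle\cdot\rangle f_0)\le C\langle z\rangle If_0$. On $B_i$ we also have $If_j\le C\varepsilon^{\alpha/2}\le C(\varepsilon\langle z_i\rangle)^\alpha If_i$ for $j\ne i$.

Therefore $I|f_W-f_i|\le C(\varepsilon\langle z_i\rangle)^\tau If_i$ on $B_i$. There,
$$\int|\gamma_W-\gamma_i|\,dy\le C(\varepsilon\langle z_i\rangle)^\tau\rho_i\le C\varepsilon^\tau\Theta.$$
Outside the balls, $N(W)\le C\varepsilon^4\le C\varepsilon^2\Theta$. ∎

The derivatives of $N$ satisfy $|N^{(j)}(v)[\phi_1,\dots,\phi_j]|\le2^jN(v)\prod_k\|\phi_k\|_\infty$. So each of them is uniformly bounded from $L^\infty$ to $\|\cdot\|_*$ when $\|v-W\|_\infty\le1$. Lemma 4.1, (4.1) and (2.1) also give
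$$
\|G[N(W)]-W\|_\infty\le C\varepsilon^\tau L. \tag{4.3}
$$

Fix a nonzero radial nonincreasing function $\Psi\in C_c^\infty(B(0,1))$. For $1\le i\le m$ and $1\le k\le4$ put
$$\psi_{ik}(x)=-\varepsilon^{-4}(\partial_k\Psi)\big((x-\xi_i)/\varepsilon\big).$$
Write $c\cdot\psi=\sum c_{ik}\psi_{ik}$ and $(\psi,\phi)=(\int\psi_{ik}\phi)_{i,k}\in\mathbb R^{4m}$. By parity, $(\psi,W)=O(\varepsilon)$.

The next lemma will give invertibility, uniqueness and the Morse index.

**Lemma 4.2.** *Consider a sequence with $\varepsilon\to0$, $\|v-W\|_\infty\to0$ and $\kappa\in[0,1]$. Suppose that*
$$
\phi=G[g]+e,\qquad g=\kappa N'(v)\phi+h+c\cdot\psi,\qquad\|\phi\|_\infty+|c|=1,
$$
*and that $\|e\|_\infty+\|h\|_*+|(\psi,\phi)|\to0$.*

*(a) Along a subsequence, $Lq_i/(8\pi^2)\to a_i$ with $a\in\mathbb R^m\setminus\{0\}$. Moreover one of the following holds, locally uniformly in $z$ and for all $i$:*

- *$\kappa\to0$ and $\phi(\xi_i+\delta_iz)\to a_i$;*
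- *$\kappa\to1$ and $\phi(\xi_i+\delta_iz)\to-a_iZ(z)$.*

*(b) If also $h=0$ and $L(\|e\|_\infty+\|v-W\|_\infty)\to0$, then the second alternative does not occur.*

*Proof.* (a) We have $\|g\|_*\le C$ and $W_i(\xi_i)=2bL+O(1)$. Evaluating (4.1) at $\xi_i$ shows that $Lq_i$ is bounded. Pass to a subsequence along which $\xi$, $\kappa$ and $c$ converge, $Lq_i/(8\pi^2)\to a_i$, and each $\mathcal V\tilde g_i$ converges in $C_0$. By (4.1),
$$\phi(\xi_i+\delta_i\,\cdot)\to\phi^i:=a_i+\lim\mathcal V\tilde g_i\quad\text{locally uniformly}.$$
By Lemma 4.1 and dominated convergence, $\tilde g_i\to\kappa N_0'\phi^i+\sum_kc_{ik}\tilde\psi_k$ pointwise. Here $\kappa$ and $c$ denote the limits, and the $\tilde\psi_k$ are as in Lemma 2.4. Since $q_i\to0$ and $(\psi,\phi)\to0$, that lemma applies. It gives $c\to0$ and determines $\phi^i$ from $a_i$.

If $a=0$, then all $\phi^i$ vanish, so $\mathcal V\tilde g_i\to0$ uniformly. Then (4.1) gives $\|\phi\|_\infty\to0$, a contradiction. So $a\ne0$, and Lemma 2.4 forces the limit of $\kappa$ to be $0$ or $1$.

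(b) Put $Z_i=Z(z_i)$ and $\zeta_i=\delta_i^{-4}\zeta(z_i)1_{B_i}$. By (4.1) and (2.1), $G[\zeta_i]=1+Z_i+O(\varepsilon)$. Also $1+Z_i=O(\varepsilon^2)$ outside $B_i$, and $\int\psi_{ik}Z_i=0$. The symmetry of $G$ gives
$$
\int\zeta_i\phi=q_i+\kappa\int_{B_i}Z_i\,N'(v)\phi+o(1/L).
$$
By Lemma 4.1, the symmetry of $N_0'$, and $N_0'Z=\zeta$, the last integral equals $\int\zeta_i\phi+o(1/L)$. Hence
$$
Lq_i=L(1-\kappa)\int\zeta_i\phi+o(1).
$$
Choose $i$ with $a_i\ne0$. The left side tends to $8\pi^2a_i$. In the second alternative, $\int\zeta_i\phi\to-a_i\int\zeta Z$, which has the opposite sign. This is impossible because $\kappa\le1$. ∎

On $C(\overline\Omega)\times\mathbb R^{4m}$ define
$$
\mathcal T_\xi(u,c)=\big(u-G[N(u)+c\cdot\psi],\ (\psi,u)\big).
$$
Its derivative is a compact perturbation of the identity. Lemma 4.2(b) with $\kappa=1$ and the Fredholm alternative give, for small $\varepsilon$,
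$$
\|D\mathcal T_\xi(v,c)^{-1}\|\le CL\qquad\text{whenever }\|v-W\|_\infty\le L^{-3}. \tag{4.4}
$$

## 5. Proofs of Theorem 2 and Corollary 3

The critical set of $\mathcal F_m$ is compact by Lemma 2.2. Choose $\mathcal K$ with $\overline{\mathcal D}$ in its interior.

**Step 1: the family $u_\xi$.** By (4.3), $\|\mathcal T_\xi(W,0)\|\le C\varepsilon^\tau L$. The second derivative of $\mathcal T_\xi$ is $O(L)$. So by (4.4), the map $\mathrm{id}-D\mathcal T_\xi(W,0)^{-1}\mathcal T_\xi$ is a contraction of $\{\|u-W\|_\infty\le L^{-3}\}\times\mathbb R^{4m}$, with constant $O(1/L)$.

Thus $\mathcal T_\xi$ has exactly one zero $(u_\xi,c_\xi)$ in this set, and
$$
\|u_\xi-W\|_\infty+|c_\xi|\le C\varepsilon^\tau L^2. \tag{5.1}
$$
Lemma 4.1 gives the mass estimate in (a). By uniqueness, $u_\xi$ is permutation-invariant. The map $\mathcal T_\xi$ depends on $\xi$ only through $\psi$. So the implicit function theorem shows that $u_\xi$ depends smoothly on $\xi$, in $C(\overline\Omega)$ and hence in $\mathcal H$.

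**Step 2: the reduced energy in $C^0$.** Put $E(\xi)=J(u_\xi)$. Since $(\psi,u_\xi)=0$,
$$
E(\xi)=\frac12\int(u_\xi-1)N(u_\xi)=\frac12\sum_i\int_{B_i}(W-1)\rho_i+O(\varepsilon^\tau L^3).
$$
By (4.2),
$$\int_{B_i}W\rho_i=-M\big[b\log(\varepsilon\delta_i)+\log K(\xi_i)\big]+\int\rho_0\log f_0+O(\varepsilon).$$
Inserting (1.2), we find a constant $E_\varepsilon$, independent of $\xi$, such that
$$
\mathcal F_{m,\varepsilon}:=(E_\varepsilon-E)/M=\mathcal F_m+O(\varepsilon^\tau L^3). \tag{5.2}
$$

**Step 3: the reduced energy in $C^2$.** Fix $\xi^0$ in the interior of $\mathcal K$, and let $\psi^0$ be the corresponding $\psi$. Let $\chi\in C_c^\infty(B(0,r_0))$ equal $1$ on $B(0,r_0/2)$. For $\xi$ near $\xi^0$, the map
$$
\Phi(x)=x+\sum_i\chi(x-\xi_i^0)(\xi_i-\xi_i^0)
$$
is a diffeomorphism of $\overline\Omega$. It is a translation near each $\xi^0_i$.

In terms of $\hat u=u\circ\Phi$, the equation $\mathcal T_\xi(u,c)=0$ reads
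$$
\hat u-\hat G_\xi[\hat N_\xi(\hat u)+c\cdot\psi^0]=0,\qquad(\psi^0,\hat u)=0. \tag{5.3}
$$
Here $\hat G_\xi(x,y)=G(\Phi x,\Phi y)$ and $\hat N_\xi(\hat u)(x)=\int A_\xi(x,y)\gamma_{\hat u}(x,y)\,dy$, with
$$
A_\xi(x,y)=\frac{K(\Phi x)K(\Phi y)}{K(x)K(y)}\det D\Phi(x)\det D\Phi(y)\Big(\frac{|x-y|}{|\Phi x-\Phi y|}\Big)^\alpha .
$$
The vector $(\Phi x-\Phi y)/|x-y|$ is affine in $\xi$ with bounded coefficients, and it has length one at $\xi^0$. Moreover $\Phi$ moves only points of a fixed compact subset of $\Omega$. Hence $A_\xi$ and $\hat G_\xi-G$ are $C^3$ functions of $\xi$ with values in $L^\infty(\Omega\times\Omega)$. They do not depend on $\varepsilon$, and their $C^3$ bounds are uniform in $\xi^0$.

It follows that all derivatives of orders $1$, $2$ and $3$ of the left sides of (5.3), with respect to $(\xi,\hat u,c)$, are $O(L)$ at $(\xi^0,u_{\xi^0},c_{\xi^0})$. By the implicit function theorem and the uniqueness in Step 1, $\hat u_\xi=u_\xi\circ\Phi$ is $C^3$ in $\xi$ near $\xi^0$. Differentiate (5.3) three times at $\xi^0$ and use (4.4). This bounds the derivatives of $(\hat u_\xi,c_\xi)$ up to order three by a fixed power of $L$.

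Since $E=\frac12\int(\hat u_\xi-1)\hat N_\xi(\hat u_\xi)$ and $\xi^0$ was arbitrary, we get $\|\mathcal F_{m,\varepsilon}\|_{C^3}\le L^C$ in the interior of $\mathcal K$. Interpolation with (5.2) yields
$$
\|\mathcal F_{m,\varepsilon}-\mathcal F_m\|_{C^2(\mathcal D)}\le C(\varepsilon^\tau L^3)^{1/3}(L^C)^{2/3}\le\varepsilon^{\tau/4}.
$$
This proves (a).

**Step 4: centres.** Let $\bar u(x)=\int\Psi(y)u(x+\varepsilon y)\,dy$. Then $\int\psi_{ik}u=\varepsilon\partial_k\bar u(\xi_i)$. So $(\psi,u)=0$ says that each $\xi_i$ is a critical point of $\bar u$.

Suppose $\|u-W_\xi\|_\infty\to0$. Then $\bar u(\xi_i+\varepsilon\,\cdot)$ differs from $-b\Psi*\log(\lambda_i^2+|\cdot|^2)$ by a constant plus a term that is $o(1)$ in $C^2_{\rm loc}$. The latter function is radial. Its Hessian at $0$ has entries $2b\int y_l\,\partial_k\Psi\,(\lambda_i^2+|y|^2)^{-1}dy$, and is negative definite. Hence, for a fixed $\eta>0$:

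$(\ast)$ *$\bar u$ has exactly one critical point in $B(\xi_i,\eta\varepsilon)$. It is nondegenerate and lies at distance $o(\varepsilon)$ from $\xi_i$.*

Differentiate $\nabla\bar u_\xi(\xi_i)=0$ in $\xi$. This shows that the matrix $\big(\int\psi_{ik}\,\partial_{\xi_{jl}}u_\xi\big)$ is block diagonal with blocks $-\varepsilon D^2\bar u_\xi(\xi_i)$. By $(\ast)$ it is invertible. Since $J'(u_\xi)=c_\xi\cdot\psi$, we conclude that
$$
\nabla E(\xi)=0\iff c_\xi=0\iff u_\xi\text{ solves (1.1)}.
$$
Invertibility also gives
$$
\mathcal H=\mathcal X_\xi\oplus\operatorname{span}\{\partial_{\xi_{jl}}u_\xi\},\qquad\mathcal X_\xi=\{\phi\in\mathcal H:(\psi,\phi)=0\}. \tag{5.4}
$$

**Step 5: injectivity.** Suppose $u_\xi=u_{\xi'}$ along a sequence $\varepsilon\to0$. Then $\|W_\xi-W_{\xi'}\|_\infty\to0$. Evaluating at $\xi_i$ gives $|\xi_i-\xi_i'|=O(\varepsilon)$ after a permutation. Comparing the rescaled profiles improves this to $o(\varepsilon)$. By $(\ast)$, $\xi=\xi'$ for small $\varepsilon$.

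**Step 6: surjectivity.** Let $u\in\mathcal S_{m,\varepsilon}$ along a sequence $\varepsilon\to0$. It suffices to show that, along a subsequence, $u=u_\xi$ with $\xi\in\mathcal D$.

Theorem 1 and $(\ast)$ provide $\xi\in\mathcal D$ with $(\psi,u)=0$ and $\theta:=\|u-W_\xi\|_\infty\to0$. Suppose $\theta>L^{-3}$ along a subsequence. Then $\phi=(u-W)/\theta$ satisfies $\phi=G[g]+e$, where
$$
g=\frac{N(u)-N(W)}\theta=N'(W)\phi+h,\qquad \|h\|_*\le C\theta,\qquad \|e\|_\infty+|(\psi,\phi)|\le C\varepsilon^\tau L^4 .
$$
By (3.7) and Lemma 4.1, $Lq_i=O(\varepsilon^{\tau/2}L^4)\to0$ for every $i$. This contradicts $a\neq0$ in Lemma 4.2(a).

So $\theta\le L^{-3}$. Since $\mathcal T_\xi(u,0)=0$, Step 1 gives $u=u_\xi$. This proves (b).

**Step 7: index and nullity.** Let $\xi$ be a critical point, and put $u=u_\xi$ and $Q=J''(u)$. Differentiate $J'(u_\xi)=c_\xi\cdot\psi$ and use $c_\xi=0$. This shows that the splitting (5.4) is $Q$-orthogonal. On the second summand, the matrix of $Q$ is $D^2E=-MD^2\mathcal F_{m,\varepsilon}$. It remains to show that $Q$ is nondegenerate of index $m$ on $\mathcal X_\xi$.

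We have $Q(\phi,\phi)=\int|\Delta\phi|^2-\mathcal B(\phi,\phi)$, where the form
$$\mathcal B(\phi,\phi)=\frac12\iint\gamma_u\,(\phi(x)+\phi(y))^2$$
is nonnegative and compact. Consider the eigenvalue problem
$$
\phi=G[\kappa N'(u)\phi+c\cdot\psi],\qquad\phi\in\mathcal X_\xi,\quad\kappa>0.
$$
The index of $Q$ on $\mathcal X_\xi$ is the number of eigenvalues $\kappa<1$, and its nullity is the multiplicity of $\kappa=1$. Eigenfunctions are continuous. By Lemma 4.2, all eigenvalues $\kappa\le1$ tend to $0$ with $\varepsilon$. In particular the nullity is zero.

Suppose there were $m+1$ mutually $\mathcal B$-orthogonal eigenfunctions with $\kappa\le1$, along a sequence $\varepsilon\to0$. Normalize them as in Lemma 4.2. They produce $m+1$ nonzero vectors $a\in\mathbb R^m$. Lemma 4.1 gives $\mathcal B(\phi,\phi')\to2M\,a\cdot a'$, so these vectors are mutually orthogonal. This is impossible, so the index is at most $m$.

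For the lower bound, take a smooth $\chi$ with $\chi=0$ on $(-\infty,\frac13]$ and $\chi=1$ on $[\frac23,\infty)$. Put $\phi_i=\chi(\log|x-\xi_i|/\log\varepsilon)$. Then $\phi_i\in\mathcal X_\xi$ and $\int|\Delta\phi_i|^2=O(1/L)$. The matrix $\mathcal B(\phi_i,\phi_j)$ tends to $2M$ times the identity. So the index is $m$, which proves (c).

**The level $m=0$.** By Theorem 1, for small $\varepsilon$ the set $\mathcal S_{0,\varepsilon}$ lies in the unit ball of $C(\overline\Omega)$. On that ball, $u\mapsto G[N(u)]$ is a contraction, and $N(u)$ and $\mathcal B$ are $O(\varepsilon^{8-\alpha})$. This gives the last assertion of Theorem 2. ∎

**Proof of Corollary 3.** A sequence concentrating at $\xi^*$ eventually lies in $\mathcal S_{m,\varepsilon_n}$. So it has the form $u_{\xi^n}$, where $\xi^n$ is critical for $\mathcal F_{m,\varepsilon_n}$, and $\xi^n\to\xi^*$ after permutations. Parts (a), (b) and the count in (c) now follow from the $C^2$ convergence in Theorem 2.

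By Lemma 2.2, the critical points remain in a fixed compact set under small perturbations of $K$. So the Morse property is open.

For density, replace $K$ by $Ke^h$, where $h$ is a polynomial of degree at most $2m-1$. The polynomials $(x-\xi_i)_k\prod_{j\neq i}|x-\xi_j|^2$ show that $h\mapsto(\nabla h(\xi_i))_i$ is onto. So $(\xi,h)\mapsto\nabla\mathcal F_m$ is a submersion. By Sard's theorem, $\mathcal F_m$ is Morse for almost every $h$. ∎

## 6. Proof of Theorem 4

Homology is taken over $\mathbb F$. We allow $p=0$ when $m=1$. Let $\Sigma\subset\overline\Omega^m$ be the union of the diagonals $\Sigma_{ij}=\{\xi_i=\xi_j\}$. After triangulating $\overline\Omega$, these are subpolyhedra of $\overline\Omega^m$.

**Step 1: the diagonals.** *Any union of diagonals in $\overline\Omega^m$ has zero homology in degrees above $(m-1)p$.*

We use induction on $m$ and on the number of diagonals. For $m=1$ the union is empty. Otherwise write it as $Y\cup\Sigma_{ij}$, where $Y$ is a union of other diagonals. Both $Y$ and $\Sigma_{ij}\cong\overline\Omega^{m-1}$ have zero homology above degree $(m-1)p$. Their intersection is a union of diagonals in $\overline\Omega^{m-1}$, so it has zero homology above degree $(m-2)p$. Since $p\ge1$, the Mayer–Vietoris sequence gives the claim.

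In particular $H_{mp}(\Sigma)=0$.

**Step 2: Morse theory.** Let $F$ be a $C^3$ Morse function on $\mathcal C_m$ that equals $\mathcal F_m$ outside a compact set. Setting $F=+\infty$ on the diagonals gives a continuous map $\Omega^m\to(-\infty,+\infty]$. Put $Y_A=\{F\ge A\}\subset\Omega^m$.

Since $H\le C$, for large $A$ the set $Y_A$ lies in a neighbourhood of $\Sigma$ in $\overline\Omega^m$ that deformation retracts onto $\Sigma$. By Step 1, the map $H_{mp}(Y_A)\to H_{mp}(\Omega^m)\cong H_{mp}(\overline\Omega^m)$ is zero. The Künneth formula and excision of the diagonals then give
$$
H_p(\Omega)^{\otimes m}=H_{mp}(\Omega^m)\hookrightarrow H_{mp}(\Omega^m,Y_A)\cong H_{mp}(\mathcal C_m,\mathcal C_m\cap Y_A). \tag{6.1}
$$

Give $\mathcal C_m$ the metric $\tilde\ell^{-2}|d\xi|^2$, where $\tilde\ell\asymp\ell$ is smooth and permutation-invariant. This metric is complete. By Lemma 2.2, the gradient of $F$ in this metric is bounded away from zero outside a compact set. So $F$ has finitely many critical points and satisfies the Palais–Smale condition.

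By Morse theory, for large $A$ the space $\mathcal C_m$ is obtained from $\mathcal C_m\cap Y_A$, up to homotopy, by attaching one cell of dimension $\operatorname{ind}(-D^2F)$ for each critical point. By (6.1), some critical point has $\operatorname{ind}(-D^2F)=mp$.

**Step 3: existence.** Take $\chi\in C_c^\infty(\mathcal D)$ equal to $1$ near the critical set of $\mathcal F_m$. For $t\in\mathbb R^{4m}$ put
$$
F=\mathcal F_m+\chi\,(\mathcal F_{m,\varepsilon}-\mathcal F_m+t\cdot\xi).
$$
For small $\varepsilon$ and $t$, all critical points of $F$ lie in a fixed compact subset of the interior of $\{\chi=1\}$. For almost every such $t$ they are nondegenerate. Apply Step 2 and let $t\to0$. We obtain a critical point of $\mathcal F_{m,\varepsilon}$ at which $-D^2\mathcal F_{m,\varepsilon}$ has index at most $mp$, and index plus nullity at least $mp$. Theorem 2 gives the required solution.

**Step 4: multiplicity.** Let $\mathbb F=\mathbb Q$, and let $F=\mathcal F_m$ be Morse. The symmetric group $S_m$ acts freely on $\mathcal C_m$, so the cells of Step 2 can be attached equivariantly. Let $n$ be the number of orbits of critical points with $\operatorname{ind}(-D^2F)=mp$. The cellular chain group in degree $mp$ is a free $\mathbb Q[S_m]$-module of rank $n$. It contains the character $\operatorname{sgn}^p$ exactly $n$ times.

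The injection (6.1) is equivariant. On $H_p(\Omega)^{\otimes m}$ the action is the permutation of factors twisted by $\operatorname{sgn}^p$. So $\operatorname{sgn}^p$ occurs there with multiplicity $\dim\operatorname{Sym}^mH_p(\Omega)=\binom{m+\beta-1}m$. Homology is a subquotient of the chain group, so $n\ge\binom{m+\beta-1}m$. Theorem 2 completes the proof. ∎

## 7. Proof of Theorem 5

Let $u$ be a solution with $\varepsilon\le1$. Write $f=f_u$, $\rho=N(u)$, $\mathfrak m=\mathfrak m(u)$ and $v=-\Delta u$. The constants below do not depend on $u$ or $\varepsilon$.

**Step 1: a boundary estimate.** We have $-\Delta(x\cdot\nabla u)=2v+x\cdot\nabla v$ and $\int v(2v+x\cdot\nabla v)=0$. So Green's formula gives
$$
\int\rho\,x\cdot\nabla u=-\int_{\partial\Omega}(x\cdot\nu)\,|\partial_\nu u|\,|\partial_\nu v| .
$$
For $t\le1$ we have $t\Omega\subset\Omega$. Hence
$$t^{2b}\iint_{\Omega\times\Omega}\frac{f(tx)f(ty)}{|x-y|^\alpha}\le\mathfrak m,$$
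with equality at $t=1$. Differentiating at $t=1$ gives $\int\rho\,x\cdot\nabla\log f\ge-b\,\mathfrak m$. Therefore
$$
\int_{\partial\Omega}|\partial_\nu u|\,|\partial_\nu v|\le C\mathfrak m. \tag{7.1}
$$

The left side of (7.1) equals $\int_\Omega\rho(y)\int_{\partial\Omega}|\partial_\nu u|\,d\omega^y\,dy$, where $\omega^y$ is harmonic measure. By Lemma 2.1(a) and Fatou's lemma,
$$|\partial_\nu u(x)|\ge c\int \frac{d(z)\rho(z)}{|x-z|^{2}}\,dz.$$
Since $\Omega$ is smooth, $\omega^y(B(y,2d(y)))\ge c$. We obtain
$$
\int h\rho\le C_1\mathfrak m,\qquad\text{where}\quad h(y)=\int\frac{d(z)\rho(z)}{(d(y)+|y-z|)^2}\,dz .
$$
As $h\ge c\int d(z)\rho(z)\,dz$ everywhere, it follows that $\int d(z)\rho(z)\,dz\le C$. By Chebyshev's inequality, the set $\{h\le2C_1\}$ carries at least half of the mass. With $Y=\{h\le2C_1,\ d\le\eta\}$ we get
$$
\frac{\mathfrak m}2\le\frac C\eta+\int_Y\rho. \tag{7.2}
$$

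**Step 2: the set $Y$ carries little mass.** Fix $q>4/(4-\alpha)$. For $y\in Y$ let $B=B(y,d(y)/4)$ and $B'=B(y,d(y)/2)$. The bound $h(y)\le2C_1$ gives $\int_{B'}\rho\le C\eta$. By Lemma 2.1(a), for $x\in B$,
$$
u(x)\le Cd(y)h(y)+C\int_{B'}\log\frac{2d(y)}{|x-z|}\,\rho(z)\,dz .
$$
Fix $\eta$ small. Jensen's inequality, as in Brezis–Merle [BM], then gives $\int_Be^{qu}\le C|B|$. By Vitali's covering lemma, $\int_Ye^{qu}\le C$.

Hölder's inequality yields $\|I(f1_Y)\|_\infty\le C$. Since $(\int f)^2\le C\mathfrak m$,
$$
\int_Y\rho=\int f\,I(f1_Y)\le C\mathfrak m^{1/2}.
$$
With (7.2), this proves $\mathfrak m\le C$.

**Step 3: the ball.** We use a dilation argument in the spirit of Grossi–Takahashi [GT]. Let $r=|x|$ and $s=|y|$, and let $\vartheta$ be the angle between $x$ and $y$. Put $U_l=\sin((l+1)\vartheta)/\sin\vartheta$. Then
$$
16\pi^2H(x,y)=(r^2+s^2-1)\sum_{l\ge0}\frac{(rs)^l}{l+2}U_l-\sum_{l\ge1}\frac{(rs)^l}lU_l .
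$$
Indeed, the $x$-Laplacian of the right side is the harmonic function $4\sum_l(rs)^lU_l$, which equals $4|x-y|^{-2}$ at $r=1$. The right side itself equals $-2\sum_{l\ge1}l^{-1}s^l\cos l\vartheta=2\log|x-y|$ at $r=1$. These are the conditions that determine $16\pi^2H$.

On the diagonal $U_l=l+1$, so
$$
16\pi^2H(x,x)=-\frac12-\sum_{l\ge1}\Big(\frac2{l+1}+\frac1l-\frac1{l+2}\Big)|x|^{2l}.
$$
Thus $H(x,x)$ has negative radial derivative for $x\ne0$, and a nondegenerate maximum at $0$.

By Lemma 2.1(b), $G_\Omega(tx,ty)\ge G_{t\Omega}(tx,ty)=G_\Omega(x,y)$ for $t\le1$. Together with $x\cdot\nabla K\le0$, this gives
$$\frac{d}{dt}\mathcal F_m(t\xi)\Big|_{t=1}<0\qquad\text{unless all }\xi_i=0.$$
So $\mathcal F_m$ has no critical point for $m\ge2$. The condition on $K$ also implies $\nabla K(0)=0$ and $D^2K(0)\le0$. Hence the only critical point of $\mathcal F_1$ is a nondegenerate maximum at $0$.

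By Step 2, only finitely many levels $m$ can occur. Theorem 2 now gives exactly two solutions for small $\varepsilon$. They are nondegenerate, of indices $0$ and $1$. ∎
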